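# Does the four-dimensional O(N) model with negative coupling have a continuum limit at finite N?

Claude

*Autonomous unpublished manuscript*

**Abstract.** At leading order in 1/N, the four-dimensional O(N) model with negative bare coupling remains interacting when the cutoff is removed. That calculation sends N to infinity first. Here we remove the cutoff first. On a torus of any fixed size, and for every sufficiently large finite N, we prove that all correlation functions of the contour-defined path integral converge to a non-Gaussian limit. The physical coupling need not be small. The construction covers the theory whose mass equals its Landau scale, and the known amplitude of that theory is recovered as N → ∞. We also prove that these finite-N theories violate reflection positivity, an effect that is invisible at leading order.

---

The triviality theorems for $\phi^4$ theory [1,2] assume a positive bare coupling. With the opposite sign the theory is asymptotically free, as Symanzik observed [3]. Romatschke [4] used this sign to obtain an interacting continuum O(N) model at large N. Its amplitude has a bound state at 1.84 times the scalar mass, in agreement with Abbott, Kang and Schnitzer [5].

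That result does not establish a continuum limit for any finite number of fields. The 1/N corrections grow with the logarithm of the cutoff, so the order of limits matters. One must also show that the constant saddle point dominates a complex integral over all inhomogeneous fields. Weller [6] studied the contour with the non-constant modes of the auxiliary field neglected. Later work at finite N relies on truncated expansions [7].

Rigorous results are available in other settings. The planar theory was constructed at weak negative coupling [8]. The closest work is by Gawędzki and Kupiainen [9], who constructed the one-component theory with a hierarchical propagator. They stated that their analysis extends to the usual propagator, and suggested that reflection positivity might fail non-perturbatively. The separate existence question at positive coupling is reviewed in [10].

This work constructs the finite-N theory with the usual propagator, at any strength of the physical coupling for which the massive saddle is free of tachyons. It also settles the question of positivity for this theory.

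The proof has three ingredients. First, on a contour rotated by exactly $\pi/6$, the saddle point of [4] dominates globally. Second, Polchinski's equation can be solved by a convergent series, up to an error $e^{-cNt}$ at momentum scale $e^t$. Third, this approximate solution defines a contour deformation that removes the ultraviolet sign problem. For large N the errors are small enough to be summed over the $e^{4t}$ cells of each scale, so no cluster expansion is needed.

Several tools are borrowed. Integrated flow equations with mixed boundary conditions come from [11]. Real changes of variables generated by flows were developed in [12]. Rotating the auxiliary field is standard in the loop vertex expansion [13].

## Calculation

The Lagrangian is that of [4],

$$\mathcal L_E=\tfrac12(\partial\phi)^2+\tfrac12m_0^2\phi^2+\frac{\lambda_0}{N}(\phi^2)^2 .$$

Write $\lambda_0=-g_0$ and $m_0^2=M^2+\nu_0$, and set $M=1$. Space-time is a four-torus of side $\ell$, and $\int_p=\ell^{-4}\sum_p$. For complex fields, $\phi^2=\phi\cdot\phi$ involves no conjugation, while $|\phi|$ is the Hermitian norm.

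Let $\chi(p)=\cos^2\vartheta(|p|)$, where $\vartheta$ is smooth and non-decreasing, equal to $0$ for $|p|\le\frac12$ and to $\frac\pi2$ for $|p|\ge1$. For a cutoff $\Lambda=e^T$ with integer $T$, put

$$G(p)=\frac1{p^2+1},\qquad G_T(p)=\chi(e^{-T}p)\,G(p).$$

Let $d\gamma$ be the normalized Gaussian weight with covariance $G_T$, and let $\omega=e^{i\pi/6}$. The theory is defined by

$$I_T[O]=\int_{\phi\in\omega\mathbb R}d\gamma(\phi)\,e^{-V_T(\phi)}O(\phi),\qquad V_T=\text{const}+\int dx\Big[\frac{\nu_0}2\phi^2-\frac{g_0}N(\phi^2)^2\Big],\tag{1}$$

and $\langle O\rangle_T=I_T[O]/I_T[1]$. The integral is finite-dimensional. It converges absolutely because $\operatorname{Re}\omega^2=\operatorname{Re}(-\omega^4)=\frac12$. It is the analytic continuation of the usual integral from positive $\lambda_0$ through the lower half plane.

For $\kappa>0$ define

$$D(p)=\kappa+2\int_k\,[G(k)-G(k+p)]^2 .\tag{2}$$

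The physical coupling is $1/\kappa$. The theory of [4] has $\kappa=1/(2\pi)^2$.

**Theorem 1.** *Fix $\ell,\kappa>0$. There is $N_0$ such that for each $N\ge N_0$ one can choose real bare parameters, with*

$$\lambda_0=-\frac{(2\pi)^2\,(1+o(1))}{(1+8/N)\ln\Lambda^2}\qquad(\Lambda\to\infty),\tag{3}$$

*for which all correlation functions converge as distributions when $T\to\infty$ at fixed $N$. Write the connected four-point function of the limit as*

$$\langle\phi_a(p_1)\phi_b(p_2)\phi_c(p_3)\phi_d(p_4)\rangle_{\rm conn}=-\ell^4\delta_{\sum p_i,0}\prod_iG(p_i)\,\big[\delta_{ab}\delta_{cd}\,\Gamma_{12|34}+\text{crossed}\big].$$

*As $N\to\infty$ at fixed momenta, the propagator tends to $G$ and*

$$N\,\Gamma_{12|34}\to-\frac8{D(p_1+p_2)} .\tag{4}$$

*In particular, the continuum limit is non-Gaussian for all large finite $N$.*

**Theorem 2.** *For all sufficiently large $N$, the correlation functions of this limit are not all real, and they are not reflection positive.*

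The proofs use a large constant $K$, a small constant $\delta$ and a large integer $t_*\ge\delta^{-4}$, chosen in this order and before $N$. Positive constants $C,c$ depend only on $\ell,\kappa,\chi$. Constants $C_*,c_*$ may also depend on $K,\delta,t_*$. None of them depends on $N$, $T$ or the running scale.

### Scale decomposition

Let $q_j$ be the kernel with Fourier transform $(G_j-G_{j-1})^{1/2}$, where $G_{-1}=0$. This transform is smooth. For $j\ge1$ it is supported in $\frac12e^{j-1}\le|p|\le e^j$.

Take a grid with $\lceil\ell e^j\rceil$ points per side and spacing $l_j$, and set $(q_j\xi)(x)=l_j^2\sum_{x'}q_j(x-x')\xi_{x'}$. The grid integrates trigonometric polynomials with momenta up to $2e^j$ exactly, so $q_jq_j^{\mathsf T}=G_j-G_{j-1}$.

We may therefore write $\phi=q\xi=\sum_{j\le T}q_j\xi_j$ in (1), with a standard Gaussian weight for $\xi\in\omega\mathbb R$. Scaling gives

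$$\|q_j\xi\|_\infty\le Ce^{j}\max_x|\xi_x|,\qquad \|q_j\xi\|_2\le Ce^{-j}|\xi|,\qquad |(q_j^{\mathsf T}\psi)_x|\le Ce^{-3j}\|\psi\|_\infty .\tag{5}$$

### The saddle point

Introduce an auxiliary field $\sigma\in\omega\mathbb R$ with momenta up to $2e^T$. Since $\sigma\phi^2$ is purely imaginary, the integrations may be exchanged, and

$$I_T[O]\propto\int d\sigma\,e^{-NS(\sigma)}\,\mathbb E_\sigma[O],\qquad S=\int dx\,\frac{(\sigma-\nu_0)^2}{16g_0}+\frac12\operatorname{Tr}\ln(1+H_\sigma).\tag{6}$$

Here $H_\sigma=q^{\mathsf T}\sigma q$, and $\mathbb E_\sigma$ is the Gaussian average over $\xi$ with covariance $(1+H_\sigma)^{-1}$. The large-N renormalization conditions are

$$\frac1{g_0}=\kappa+4\int_pG_T^2,\qquad \nu_0=4g_0\int_pG_T .\tag{7}$$

Let $D_T$ be (2) with $G_T$ in place of $G$, and let $\|\sigma\|^2=\int_pD_T(p)|\sigma(p)|^2$.

**Lemma 1.** *If (7) holds, then $\operatorname{Re}S(\sigma)-S(0)\ge\|\sigma\|^2/32$ on the whole contour.*

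*Proof.* By (7), the linear term of $S$ vanishes and the quadratic term is $\omega^2\|\sigma\|^2/16$. The eigenvalues of $H_\sigma$ are $\omega k$ with real $k$. Since $\omega^3=i$,

$$\frac d{dk}\operatorname{Re}\Big[\ln(1+\omega k)-\omega k+\frac{\omega^2k^2}2\Big]=\operatorname{Re}\frac{ik^2}{1+\omega k}=\frac{k^3}{2|1+\omega k|^2}.$$

The remainder therefore has non-negative real part for every eigenvalue. ∎

### The running couplings

Interpolate $G_t$ linearly between integers and write $\mu=e^t$. Polchinski's equation is $\dot V=\frac12\nabla V\cdot\dot G\nabla V-\frac12\Delta_{\dot G}V$. Put $V_t=Nv_t(J)$, where $J(x,x')=\phi(x)\cdot\phi(x')/N$. With $v'=\delta v/\delta J$, the equation becomes

$$\dot v=\mathcal B(v,v)-Lv-N^{-1}L'v,$$

$$\mathcal B(v,w)=2\operatorname{Tr}(Jv'\dot Gw'),\qquad Lv=\operatorname{Tr}(\dot Gv'),\qquad L'v=2\int\dot G_{12}J_{34}\frac{\delta^2v}{\delta J_{13}\delta J_{24}} .$$

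Let $v_n$ be the part of degree $n$ in $J$. We solve the modified hierarchy

$$\dot v_n=R_n:=\sum_{n'+n''=n+1}\mathcal B(v_{n'},v_{n''})-\mathcal L_nv_{n+1},\qquad \mathcal L_n=L+\frac{\mathbf 1_{n\le Nt/K^2}}N\,L' ,\tag{8}$$

for $t_*\le t\le T$ and $K^2\le N\le\infty$. The omitted terms will be restored in the next subsection.

**Norms.** At scale $t$, polynomials are considered on the space $E_t$ of symmetric kernels $J$ with momenta at most $12\mu$ in each argument. Represent a polynomial $F$ of degree $n$ by a translation-invariant measure $k$ on its $2n$ points. Define

$$|F|_t=\mu^{2n-4}\inf_k\ \ell^{-4}\!\int|dk|\,(1+\mu\operatorname{diam})^2,$$

where the infimum is over all representations valid on $E_t$. Then $|F(J)|\le\ell^4\mu^4|F|_t(\|J\|_\infty/\mu^2)^n$. The kernel $\dot G$ is bounded by $C\mu^2$, and its weighted integral by $C\mu^{-2}$. Counting contractions gives

$$|\mathcal B(F_n,F_{n'})|_t\le Cnn'|F_n|_t|F_{n'}|_t,\qquad |LF_n|_t\le Cn|F_n|_t,\qquad |L'F_n|_t\le Cn^2|F_n|_t .\tag{9}$$

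The local part of $F$ is $\operatorname{Loc}F=F(1)\,\ell^{-4}\int J(x,x)^n$, where $1$ is the constant kernel. For $t\le t'$,

$$|F|_t\le e^{-(2n-4)(t'-t)}|F|_{t'},\qquad |(1-\operatorname{Loc})F|_t\le Ce^{-(n-1)(t'-t)}|F|_{t'}\quad(n=1,2).\tag{10}$$

The first bound is immediate and holds for every $n$. For the second, convolve each argument with a smooth kernel of width $1/\mu$ that acts as the identity on $E_t$. Subtracting the value at coinciding points gains a factor $C\min(1,\mu\operatorname{diam})$. For $n=1$ the kernel is even, and the gain is the square of this factor. Comparing the weights at $t$ and $t'$ proves (10).

**Boundary conditions.** Let $Q=\int J(x,x)^2$. At $t=T$ we require $v$ to have the local form (1). At $t=t_*$ we require

$$v_0=0,\qquad \operatorname{Loc}v_1=\frac{\nu_*}2\int J(x,x),\qquad \operatorname{Loc}v_2=-g_*Q .$$

With $G_>=G_T-G_{t_*}$ and $\tilde G=G_>/(1+\nu_*G_>)$, the two constants are fixed by

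$$\nu_*\Big[\kappa+4\int_p(G_T^2-G_>\tilde G)\Big]=4\int_pG_{t_*},\qquad \frac1{g_*}=\kappa+4\int_p(G_T^2-\tilde G^2).\tag{11}$$

The first equation has a unique positive solution by monotonicity. Since $4\int_p(G_T^2-G_>^2)=t_*/2\pi^2+O(1)$, we have $\nu_*\le Ce^{2t_*}/t_*$ and $1/g_*=t_*/2\pi^2+O(1)$. Both constants converge as $T\to\infty$.

**Solution.** Write $v_2=-g_tQ+Y_2+w_2$ and $v_3=Y_3+w_3$, where

$$Y_2=2\int_t^Tdt'\,g_{t'}\mathcal B(v_1,Q),\qquad Y_3=-\int_t^Tdt'\,g_{t'}^2\mathcal B(Q,Q).$$

We have $\operatorname{Loc}\mathcal B=0$, because $\dot G$ vanishes at zero momentum. Also $\mathcal B(Q,Q)=8\int J(x,x)J(x,x')\dot G(x-x')J(x',x')$. Contracting this expression, the local part of (8) for $n=2$ becomes $\partial_t(1/g_t)=b_t+\beta_t$, with

$$b_t=8\Big(1+\frac8N\Big)\int_p\dot G_t(G_T-G_t),$$

$$\beta_t=8\Big(1+\frac8N\Big)\int_t^Tdt'\Big(\frac{g_{t'}^2}{g_t^2}-1\Big)\int_p\dot G_t\dot G_{t'}-\frac{(\mathcal L_2w_3)(1)}{\ell^4g_t^2}.\tag{12}$$

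Integrate the local parts of degrees $0,1,2$ upward from $t_*$, and everything else downward from $T$. This gives a fixed point problem for $(\beta,v_1,w_2,w_3,v_4,\dots)$. We claim the following bounds.

| Unknown | Assumed bound | Bound on its image |
|---|---|---|
| $\beta$ | $t^{-0.6}$ | $Ct^{-0.7}$ |
| $v_1$ | $t^{-0.8}$ | $Ct^{-0.9}$ |
| $w_2$ | $t^{-1.9}$ | $Ct^{-2}$ |
| $w_3$ | $t^{-2.7}$ | $CK^{1/2}t^{-2.8}$ |
| $v_n,\ n\ge4$ | $\alpha_n=K^{n-7/2}t^{1-n}n^{-3}$ | $C(K^{-1/2}+Kt^{-0.8})\alpha_n$ |

The coefficient $b_t$ is bounded, and it equals $-4(1+8/N)\,\partial_t\int_p(G_T-G_t)^2$. Hence the assumed bounds imply

$$\frac1{g_t}=\frac{t+8(t-t_*)/N}{2\pi^2}+O(t^{0.4}),\qquad |Y_2|_t\le Ct^{-1.8},\qquad |Y_3|_t\le Ct^{-2}.\tag{13}$$

The five rows now follow from (9) and (10).

1. In (12) only $t'\le t+2$ contributes. There $g_{t'}/g_t-1=O(1/t)$. The last term is $O(t^{-0.7})$.

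2. Since $|R_1|_t\le C/t$, upward integration with the factor $e^{-2(t-t')}$ gives $|\operatorname{Loc}v_1|_t\le C/t$. The term $\mathcal L_1Q$ is local. The polynomial $Y_2$ at scale $t'$ has the form $\int J(x,x)\theta(x-x')J(x,x')$, with $\theta(p)=0$ for $|p|<\frac12e^{t'-1}$. Thus $\mathcal L_1Y_2$ is a local term plus a multiple of $\operatorname{Tr}\theta J$. Both $\operatorname{Tr}\theta J$ and $\mathcal B(v_1,v_1)$ vanish on $E_t$ when $t'>t+5$, so they contribute $O(t^{-1.6})$. The remaining term, $\mathcal L_1w_2$, contributes at most $C\int_t^\infty t'^{-1.9}dt'$.

3. The source of $w_2$ is the non-local part of $2\mathcal B(v_1,Y_2+w_2)-\mathcal L_2v_3$, which is $O(t^{-2})$.

4. The source of $w_3$ is $\mathcal B(v_2,v_2)-g^2\mathcal B(Q,Q)+2\mathcal B(v_1,v_3)-\mathcal L_3v_4$, which is $O(t^{-2.8}+K^{1/2}t^{-3})$.

5. For $n\ge4$, use $\sum_{n'+n''=n+1}(n'n'')^{-2}\le Cn^{-2}$. In units of $Cn\alpha_n$, the pair $(1,n)$ contributes $t^{-0.8}$, the pair $(2,3)$ contributes $K^{-1/2}$, and all other pairs together contribute $K^{-1}$. The loop term contributes $K/t+1/K$. Downward integration divides by $2n-4$.

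For large $K$ and then large $t_*$, the map therefore preserves the assumed bounds.

It is also a contraction. Measure differences by the supremum of their ratios to $t^\gamma$ times the assumed bounds, with $\gamma=0$ or $\frac12$. A unit difference changes $g_t$ by a relative amount $Ct^{\gamma-0.6}$, and changes $g_{t'}/g_t$ in (12) by $Ct^{\gamma-1.6}$. All other terms are products. Varying one factor at a time reproduces the third column multiplied by $t^\gamma$. The only undamped downward integral is the one in item 2, and it converges for both values of $\gamma$.

There is thus a unique fixed point within these bounds, and it is real. Its value at $t=T$ defines $g_0$, $\nu_0$ and the constant in (1). Equation (13) proves (3).

Now compare cutoffs $T'\ge T$. On $[t_*,T]$, the solution for $T'$ satisfies the equations for $T$ up to three errors:

- the change in $(g_*,\nu_*)$, which vanishes as $T\to\infty$;
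- a bounded change of $b_t$ for $t>T-2$;
- the tails $\int_T^{T'}$ of the downward integrals.

Relative to the assumed bounds, the last two errors are $O((t/T)^{1/2})$. The contraction with $\gamma=\frac12$ then gives, for each fixed $j$,

$$\sum_n|v_n^{T}-v_n^{T'}|_j\Big(\frac j{2K}\Big)^n\longrightarrow0\quad(T\to\infty),\quad\text{uniformly in }N\text{ and }T'\ge T.\tag{14}$$

**Matching at large N.** As $N\to\infty$ at fixed $T$, the bare parameters tend to the values (7). To see this, note first that each coefficient is bounded and equicontinuous in a finite-dimensional space. By uniqueness, it converges to its value at $N=\infty$.

At $N=\infty$, (8) is a first-order equation. With $\Sigma=2v'(J)$, its translation-invariant characteristics obey

$$\dot\Sigma(p)=\dot G\,\Sigma^2,\qquad \dot J(p)=\dot G\,(1-2\Sigma J).$$

Start at $t_*$ from a small constant kernel $J=\rho$. In the domain $\|J\|_\infty\le t\mu^2/2K$ we have $|\Sigma\dot G|\le C$, and each momentum evolves for at most two units of $t$. Thus $0\le J_t(p)\le CG_t(p)$ for $p\ne0$, and the characteristic stays in the domain.

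At $t=T$, $\Sigma$ is the constant $\sigma=\nu_0-4g_0J_T(x,x)$. Solving the two equations gives $J_T(p)=G_>/(1+\sigma G_>)$ for $p\neq0$. The zero modes do not evolve. Hence

$$\sigma=\nu_0-4g_0\Big(\rho+\int_p\frac{G_>}{1+\sigma G_>}\Big),\qquad \sigma=\nu_*-4g_*\rho+O(\rho^2).$$

The terms of order $\rho^0$ and $\rho^1$ give

$$\nu_0-\nu_*=4g_0\int_p\tilde G,\qquad \frac1{g_0}=\frac1{g_*}+4\int_p\tilde G^2 .\tag{15}$$

Together with (11), these are exactly (7).

### Large fields

We now show that the series describes the exact integral (1). Define

$$h_t^2=\delta Nt\,e^{2t},\qquad a_t=\delta e^{2t},$$

so that $ca\le g_th^2/N\le Ca$. Split off the local quartic term of $V_t=Nv_t$, and call the rest $V_t^{\rm r}$. Extend the potential to all bounded fields by

$$\hat V_t(\psi)=-\frac{g_t}N\int(\psi^2)^2+\hat V_t^{\rm r}(\psi),\qquad \hat V_t^{\rm r}(\psi)=V_t^{\rm r}\big(\chi(p/12\mu)\psi\big).$$

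Its defect in Polchinski's equation is $\mathcal E=\partial_t\hat V+\frac12\Delta_{\dot G}\hat V-\frac12\nabla\hat V\cdot\dot G\nabla\hat V$.

For $\|\psi\|_\infty\le Ch$, all these series are dominated by geometric series of ratio $CK\delta$. The bounds on $v_n$ and $R_n$, together with $|\dot g/g|\le C/t$, give

$$\|\nabla\hat V\|_\infty\le Cah,\qquad \|\nabla^2\hat V\|\le Ca,\qquad \|\nabla\hat V^{\rm r}\|_\infty+\|\nabla\mathcal E\|_\infty\le C\delta\,ah .\tag{16}$$

The Hessian norm is the operator norm of its $N\times N$ kernel, integrated over one point and maximized over the other. In the last bound, terms quadratic in $\psi$ have relative size at most $Ct^{-0.8}/\delta$, quartic terms $Ct^{-0.8}$, and higher terms $C\delta$.

If $\psi$ has momenta at most $6\mu$, then $\mathcal E(\psi)$ consists of the terms omitted in (8). For large $N$,

$$|\mathcal E(\psi)|\le C\mu^4\sum_{n>Nt/K^2}(CK\delta)^n\le e^{-c_*Nt}.\tag{17}$$

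Large fields are truncated pointwise by the $C^1$ map

$$\tau\phi=\phi\quad(|\phi|\le h),\qquad \tau\phi=\Big(2h-\frac{h^2}{|\phi|}\Big)\frac\phi{|\phi|}\quad(|\phi|>h).$$

Put $m=2(1-h/|\phi|)_+$ and $d=|\phi-\tau\phi|$. Direct differentiation gives

$$\|\tau'\|\le1,\qquad\|\tau'-1\|\le m,\qquad \partial_h\tau=m\frac\phi{|\phi|},\qquad |\nabla_\phi d|\le m,\qquad \partial_hd=-m .\tag{18}$$

Suppose that $\phi$ has momenta at most $3\mu$. Then $\tau\phi$ and $\chi(p/6\mu)\tau\phi$ differ in $L^1$ by at most $C\int d$. By (16) and (17),

$$|\mathcal E(\tau\phi)|\le e^{-c_*Nt}+C\delta\,ah\int d .\tag{19}$$

Call $\phi$ *admissible at scale $j$* if $\phi=f+\omega y$, where $y$ is real, $\|f\|_\infty\le h_j/50$, and both have momenta at most $e^j$. Wherever such a field has $|\phi|\ge h_j$, it satisfies

$$\operatorname{Re}[-(\phi^2)^2]\ge\tfrac14|\phi|^4 .\tag{20}$$

With a small constant $c_1$ independent of $\delta$, set

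$$U_j(\phi)=\operatorname{Re}\hat V_j(\tau\phi)+c_1a_jh_j\int d .$$

Let $Z_j(\phi)$ be the exact integral of $e^{-V_T(\phi+\sum_{i>j}q_i\xi_i)}$ over the variables $\xi_i$ with $i>j$.

**Lemma 2.** *Let $N$ be large and $t_*\le j\le T$.*

*(a) For admissible $\phi$, $|Z_j(\phi)|\le2e^{-U_j(\phi)}$.*

*(b) If also $\|\phi\|_\infty\le h_j$, then $|Z_j(\phi)e^{V_j(\phi)}-1|\le e^{-c_*Nj}$.*

*(c) The contour of $\xi_0,\dots,\xi_j$ can be deformed by a bounded amount to a contour $\mathcal C_j$ on which $\phi=\sum_{i\le j}q_i\xi_i=f+\omega y$ is admissible. On $\mathcal C_j$ there is a real vector $u^+$ such that*

$$\|f\|_\infty\le C\delta h_j,\qquad \|y\|_\infty\le Ce^j|u^+|,\qquad \int_{\mathcal C_j}|d\gamma|\;e^{-U_j(\phi)+|u^+|^2/16}\le e^{C_*N}.\tag{21}$$

*Proof.* Consider one scale $j>t_*$ and a background $\phi$ admissible at scale $j-1$. Put $r=h_je^{-j}=\sqrt{\delta Nj}$.

*The deformation.* At each grid point write $u=u^-+u^+$, where $u^-$ is the projection of $u\in\mathbb R^N$ onto the ball of radius $\delta r$. Start from the bent contour $\xi(0)=u^-+\omega u^+$. For $0\le s\le1$, move it by

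$$\xi'=-q_j^{\mathsf T}\nabla\hat V_t(\tau\phi_s),\qquad \phi_s=\phi+s\,q_j\xi(s),\qquad t=j-1+s^2 .\tag{22}$$

Along this flow, $h$ and $a$ are evaluated at $j-1+s$. Thus $1\le h'/h\le2$.

By (5) and (16), each $\xi_x$ moves by at most $C\delta r$. The part $f$ of $\phi_s$ grows by at most $Cs\delta h$, so (20) remains valid with the current $h$. The vector field has Lipschitz constant $C\delta$. The Jacobian $\mathsf M=\partial\xi/\partial u$ starts with singular values in $[\cos\frac\pi{12},1]$, so $\mathsf M$ and $\mathsf M^{-1}$ stay bounded by $2$.

Consider $\mathcal A=\frac12\xi^2+\hat V_t(\tau\phi_s)-\ln\det\mathsf M$. If $\tau'$ were the identity, the derivative of $-\ln\det\mathsf M$ would be $s\Delta_{\dot G}\hat V$. The correction, including its antilinear part, is the trace of an integral over $x$ of operators of rank at most $N$. By (16) and (18) it is at most $CNa\mu^2\int m\le C\delta ah^2\int m$.

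The term $\xi\cdot\xi'$ cancels against $\nabla\hat V\cdot q_j\xi$. What remains is

$$\mathcal A'=2s\,\mathcal E(\tau\phi_s)+h'\,\nabla\hat V\cdot\partial_h\tau+\nabla\hat V\cdot(\tau'-1)\phi_s'+O\Big(\delta ah^2\!\int m\Big).\tag{23}$$

By (16), (18) and (20), the second term has real part at least $c\,ah^2\int m$. Adding the second term of $U$ and using (19),

$$\frac d{ds}\Big(\operatorname{Re}\mathcal A+c_1ah\!\int d\Big)\ge(c-2c_1-C\delta)\,ah^2\!\int m+(3c_1-C\delta)\,ah\!\int d-Cah\!\int m|\phi_s'|-2e^{-c_*Nj}.\tag{24}$$

We have $|\phi_s'|\le C\delta h+|q_ju^+|$. Since $m\le2$, Young's inequality absorbs the third term into the first, at the cost $Ca\|q_ju^+\|_2^2\le C\delta|u^+|^2$. Choose $c_1$ small and then $\delta$ small. Integrating over $s$ gives

$$\big|d\gamma(\xi(1))\big|\,e^{-U_j(\phi_1)}\le\big|d\gamma(\xi(0))\big|\,\exp\Big(-U_{j-1}(\phi)+\frac{|u^+|^2}{16}+2e^{-c_*Nj}\Big).\tag{25}$$

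If $u^+=0$ and $\|\phi\|_\infty\le h_{j-1}$, then $m=0$ throughout. In that case (23) gives the complex identity

$$d\gamma(\xi(1))\,e^{-V_j(\phi_1)}=d\gamma(u)\,e^{-V_{j-1}(\phi)}\big(1+O(e^{-c_*Nj})\big).\tag{26}$$

*Summing the large fields.* On the bent contour, $\operatorname{Re}\xi_x(0)^2\ge|u_x|^2/2$. Even with an extra factor $e^{|u_x^+|^2/8}$, the region $u_x^+\ne0$ therefore has weight at most

$$8^{N/2}e^{-\delta^3Nj/16}\le e^{-\delta^3Nj/32}.$$

Scale $j$ has at most $Ce^{4j}$ grid points. For large $N$, these weights sum to at most $e^{-c_*Nj}$ over all points of all scales from $j$ onward.

*The last scale.* At $j=T$, admissible fields satisfy $\operatorname{Re}V_T\ge U_T$. Indeed, by (20), removing $\tau$ raises the real part of the quartic term by at least $ca\int(hd+d^2)$. It changes the mass term by at most $C\delta a\int(hd+d^2)$.

*Iteration.* Apply (22) to successive scales, from coarse to fine. The total Jacobian is block triangular. The resulting contour is Lipschitz and lies within a bounded distance of $\omega\mathbb R$. In that region the integrand is holomorphic and has Gaussian decay, so Stokes' theorem justifies the deformation.

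Iterating (25) proves (a). Using (26) where all $u^+$ vanish, and (25) elsewhere, proves (b).

For (c), keep $\xi_i=\omega u_i$ and set $u_i^+=u_i$ on the scales $i\le t_*$. These scales contribute at most $e^{C_*N}$, since $U_{t_*}\ge-C_*N$. Now iterate (25) up to scale $j$. The bounds on $f$ and on $y=\sum_iq_iu_i^+$ follow from (5) by summing geometric series. ∎

### Removing the cutoff

Write $\varrho=\|\phi\|_\infty/h_j$. By (21), on $\mathcal C_j$,

$$\varrho\ge\tfrac12\quad\Longrightarrow\quad|u^+|^2\ge c_*Nj\varrho^2 .\tag{27}$$

A Fourier mode $\phi(p)$ depends only on the scales up to $i$ as soon as $|p|\le e^i/2$. Applying (21) at the smallest such $i\ge t_*$ gives

$$|\phi(p)|\le C_*(1+p^2)(\sqrt N+|u^+|).\tag{28}$$

Let $O$ be a polynomial in finitely many modes, and take $j$ large. Both $I_T[O]$ and $I_{T'}[O]$ can be written as $\int d\gamma\,Z_jO$ over the contour $\mathcal C_j$ built for $T$. By (14), the two potentials $V_j$ differ by $o(1)$ on small fields as $T\to\infty$ at fixed $N$ and $j$. The two functions $U_j$ differ by $o(1)$ everywhere.

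Use Lemma 2(b) for $\varrho\le\frac12$, and Lemma 2(a) with (27) otherwise. Then (21) and (28) give

$$\limsup_{T,T'\to\infty}\big|I_T[O]-I_{T'}[O]\big|\le C_{O,N}\,e^{-c_*Nj}.$$

Since $j$ is arbitrary, $I_T[O]$ converges. By (28) the moments grow at most polynomially in the momenta, uniformly in $T$. They therefore converge as distributions.

To finish the proof of Theorem 1, we must show that $I_\infty[1]\ne0$ and identify the two- and four-point functions.

## Scattering at finite N

The coupling may be strong below the scale $t_*$, so the flow cannot be continued there. Instead we compare all large cutoffs $T$ with one fixed cutoff $T_1$, for which Lemma 1 controls the limit $N\to\infty$.

We use a small number $\varepsilon$ that depends only on $\ell$ and $\kappa$. We then choose, in this order, a large number $A$, a large scale $j$, a large cutoff $T_1$ and a large $N$. Estimates are uniform in $T\ge T_1$.

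### Reduction to a fixed cutoff

Let $\langle z,J\rangle=\sum z_{pp'}J(p,p')$ be a complex source on a fixed finite set of momenta below $e^j/2$. Put

$$F(J)=v_j^{T}(J)-v_j^{T_1}(J)-\langle z,J\rangle .$$

On the ball $\|J\|_\infty\le h_j^2/N$, (14) gives $|v_j^T-v_j^{T_1}|\le\epsilon(T_1)$, where $\epsilon(T_1)\to0$. Take $T_1$ large enough that $\epsilon(T_1)\le\varepsilon/2$. Restrict to $|z|\le z_0$, so that $|\langle z,J\rangle|\le\varepsilon/2$ on this ball. The radius $z_0$ depends on neither $N$ nor $T_1$.

Let $\Pi(J)$ be the Taylor polynomial of $e^{-NF}$ of degree $\lceil AN\rceil$. By Cauchy's estimate, its term of degree $n$ is at most $e^{\varepsilon N}\varrho^{2n}$. Thus

$$|\Pi-e^{-NF}|\le e^{\varepsilon N}4^{-AN}\quad(\varrho\le\tfrac12),\qquad |\Pi|\le e^{CAN\varrho^2}\quad(\varrho\ge\tfrac12).$$

Apply Lemma 2(b) in the first region. Apply Lemma 2(a) and (27) in the second. For $j$ large compared with $A$, we obtain on $\mathcal C_j$

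$$\big|Z_j^Te^{N\langle z,J\rangle}-Z_j^{T_1}\Pi\big|\le e^{-AN}e^{-U_j+|u^+|^2/16}.$$

By (21),

$$\big|I_T[e^{N\langle z,J\rangle}]-I_{T_1}[\Pi]\big|\le e^{(C_*-A)N}.\tag{29}$$

We need to compare this error with the saddle point value $\mathcal N=e^{-N[v_0(T_1)+S(0)]}$ at cutoff $T_1$.

Let $S_>$ be the action (6) with covariance $G_>$. By (15), Lemma 1 applies to $S_>$ on the contour $\nu_*+\omega\mathbb R$, with $\tilde G$ and $1/g_*$ in place of $G_T$ and $\kappa$. Lemma 2(b) gives $Z_{t_*}(0)\to1$ as $N\to\infty$. Hence $v_0(T_1)+S_>(\nu_*)\le o(1)$.

For constant $\sigma\ge0$, the action $S$ with the values (7) is convex and stationary at $0$. Therefore

$$S(0)\le S(\nu_*)\le S_>(\nu_*)+\tfrac12\ell^4\nu_*\int_pG_{t_*}.$$

It follows that $\mathcal N\ge e^{-C_*N}$ for large $N$, with $C_*$ independent of $T_1$. We choose $A$ so that the error (29) is at most $e^{-N}\mathcal N$.

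### Evaluation

Insert $O=\Pi$ in (6), at cutoff $T_1$. The bare parameters differ from (7) by $o(1)$ as $N\to\infty$. This changes $S$ by $o(1)(1+\|\sigma\|^2)$, which does not affect the estimates below.

The polynomial $\Pi$ involves only the $n_j$ grid points of the scales up to $j$. Their covariance $\mathsf C_\sigma$ is a block of $(1+H_\sigma)^{-1}$. On the contour $\|\mathsf C_\sigma\|\le2$, since $|1+\omega k|\ge\frac12$ for real $k$.

Takagi's factorization gives $\mathsf C_\sigma=\mathsf B\mathsf B^{\mathsf T}$ with $\|\mathsf B\|^2\le2$. Polynomial averages can thus be computed by putting $\xi=\mathsf B\eta$, with $\eta$ a real standard Gaussian. The bound on the momenta implies $\|\phi\|_\infty^k\le C^ke^{4j}\int|\phi|^k$. Gaussian moments then give

$$\mathbb E\,\varrho^{4n}\le Ce^{4j}\Big(\frac{CA}{\delta j}\Big)^{2n}\qquad(n\le\lceil AN\rceil).$$

For large $j$ we can sum over $n$, and obtain

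$$(\mathbb E|\Pi|^2)^{1/2}\le Ce^{2j}e^{\varepsilon N}\qquad\text{uniformly in }\sigma.\tag{30}$$

For small $\sigma$ we take $\mathsf B=\mathsf C_\sigma^{1/2}$, which is holomorphic. The field $\eta$ enters only through the $n_j\times n_j$ matrix $W=\eta\eta^{\mathsf T}/N$. This matrix has the Wishart density, proportional to $(\det W)^{(N-n_j-1)/2}e^{-N\operatorname{Tr}W/2}$.

Use the variable $X=(\sigma/\omega,\,W-1)$, with $\|X\|^2=\|\sigma\|^2+\operatorname{Tr}|W-1|^2$, and set $\rho=\varepsilon^{1/3}$. By Lemma 1, (30) and the Cauchy–Schwarz inequality, the region $\|X\|>\rho$ contributes at most $e^{-c\rho^2N}\mathcal N$.

Inside this ball, $\|J\|_\infty\le Ce^{2j}\le h_j^2/4N$, so $\Pi$ may be replaced by $e^{-NF}$. The exponent is then $-N\Phi$, where

$$\Phi(X)=S(\sigma)-S(0)+\tfrac12\operatorname{Tr}(W-1-\ln W)+F(J).$$

We need bounds on $\Phi$ that do not depend on $T_1$. The Cwikel–Lieb–Rozenblum inequality [14] states that, in four dimensions and for $\sigma\ge0$, the operator $G^{1/2}\sigma G^{1/2}$ has at most $C\int\sigma^2$ eigenvalues above one. It passes from $\mathbb R^4$ to the torus by a partition of unity. Rescaling $\sigma$ shows that the $n$th eigenvalue is at most $C\|\sigma\|/\sqrt n$. Splitting a complex $\sigma$ into four non-negative parts gives $\operatorname{Tr}|H_\sigma|^3\le C\|\sigma\|^3$.

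On the complex ball $\|X\|\le4\rho$ we therefore have $\Phi=\Phi_2+O(\rho^3)$. The quadratic form $\Phi_2$ is $\omega^2/16$ times the identity in the first variable and $1/4$ times the identity in the second. For real $X$, $\operatorname{Re}\Phi_2\ge\|X\|^2/32$.

By Cauchy's estimates on the ball of radius $3\rho$, the correction to $\Phi_2$ has gradient $O(\rho^2)$ and Hessian $O(\rho)$. For small $\rho$ there is consequently a unique critical point $X_c=O(\rho^2)$, with $\Phi(X_c)=O(\rho^3)$. Moreover,

$$\operatorname{Re}[\Phi(X_c+X)-\Phi(X_c)]\ge\|X\|^2/64\qquad\text{for real }X\text{ with }\|X\|\le\rho .$$

Shift the real ball by $X_c$. On the connecting boundary $\operatorname{Re}\Phi\ge c\rho^2$. At fixed $T_1$ the dimension is fixed, so the ordinary saddle point theorem applies. Its main term dominates all the errors above, and we obtain

$$\ln\big|I_T[e^{N\langle z,J\rangle}]\big|=\ln\mathcal N-N\operatorname{Re}\Phi(X_c)+O(1),\tag{31}$$

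uniformly in $T\ge T_1$ and $|z|\le z_0$. Taking no source shows that $I_\infty[1]\ne0$ for all $N\ge N_0$.

Equation (31) also holds for $T=T_1$. Interpolating linearly between the two functions $F$ shows that the two critical values differ by at most $\epsilon(T_1)$. Both generating functions are free of zeros for $|z|\le z_0$. The Borel–Carathéodory inequality then bounds the derivatives of the logarithm of their ratio.

Thus the first two cumulants of $NJ$ at the two cutoffs differ by at most $C'N\epsilon(T_1)+O(1)$, with $C'$ independent of $T_1$. These cumulants determine the two- and four-point functions. After amputation and removal of products of propagators, the second cumulant is proportional to

$$N^2\Gamma_{12|34}+N\Gamma_{13|24}+N\Gamma_{14|23}.$$

Divided by $N$, the three channels form a linear system for the quantities $N\Gamma$ whose matrix tends to the identity.

It remains to compute at the fixed cutoff $T_1$. By Lemma 1, $\sigma$ concentrates at zero, with covariance $8/(ND_{T_1}(p))$ to leading order. The propagator at fixed $\sigma$ is $G_{T_1}-G_{T_1}\sigma G_{T_1}+O(\sigma^2)$. Its covariance gives $N\Gamma_{12|34}\to-8/D_{T_1}(p_1+p_2)$.

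Now let $T\to\infty$, then $N\to\infty$, and finally $T_1\to\infty$. This proves (4) and completes the proof of Theorem 1. ∎

For $\kappa=1/(2\pi)^2$ and $\ell\to\infty$, the limit (4) becomes

$$-\frac8{D(p)}=\frac{8(2\pi)^2}{1-2\sqrt{\dfrac{p^2+4M^2}{p^2}}\,\operatorname{atanh}\sqrt{\dfrac{p^2}{p^2+4M^2}}}\,.$$

This is the amplitude of [4,5], with its pole at $\sqrt{-p^2}\simeq1.84M$.

## Positivity with $\lambda_0<0$

Reflection positivity is understood here for polynomials in smeared fields supported in half of the torus, as in [15]. A positive form is Hermitian. Together with reflection invariance, this makes the correlation functions real away from the reflection planes. By translation invariance they are then real everywhere. To prove Theorem 2, it suffices to exclude reality.

The idea is that a real theory would be stable along both directions $\omega$ and $\bar\omega$. It would then be stable along the real direction between them, where the negative quartic term makes it unstable.

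Fix $N$, a large scale $j$ and one of its grid points. Let $\phi_\zeta$ be the field produced by giving one component of $\xi$ at this point the value $\zeta\in\mathbb C$. By scaling,

$$\|\phi_\zeta\|_\infty\le Ce^j|\zeta|,\qquad \|\phi_\zeta\|_1\le Ce^{-3j}|\zeta|,\qquad \frac{g_j}N\int(\phi_\zeta^2)^2=k_j\zeta^4,\quad k_j\ge\frac{c\,\delta}{r^2},$$

where $r=\sqrt{\delta Nj}$ as before. For $T>j$ define

$$\Xi(\zeta)=\int d\gamma\,e^{-V_T(\phi+\phi_\zeta)}=e^{-\frac12\phi_\zeta\cdot G^{-1}\phi_\zeta}\;I_T\big[e^{\phi\cdot G^{-1}\phi_\zeta}\big].$$

By (21) and (28), $\Xi$ converges as $T\to\infty$ to an entire function of order at most two. Its value $\Xi(0)=I_\infty[1]$ is non-zero and does not depend on $j$.

To bound $\Xi$, repeat the proof of Lemma 2 with $\phi_s=\phi+s(q_j\xi+\phi_\zeta)$ at scale $j$. Equation (23) acquires the additional term $\nabla\hat V(\tau\phi_s)\cdot\phi_\zeta$, and $\phi_s'$ now includes $\phi_\zeta$.

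**On the line $\zeta\in\omega\mathbb R$.** Here $\phi_\zeta$ is part of $\omega y$, so admissibility is preserved. All new terms in (24) are at most $Cah\|\phi_\zeta\|_1$. Hence

$$\ln|\Xi(\zeta)|\le C_*N+C\delta r|\zeta| .\tag{32}$$

**On the circle $|\zeta|=\varepsilon_1r$.** Choose $\varepsilon_1$ small and independent of $\delta$. Then $\phi_\zeta$ can be included in $f$ without losing admissibility. Its contribution to $\int m|\phi_s'|$ is absorbed by the first term of (24).

The bounds in (21) give $\|\tau\phi_s-s\phi_\zeta\|_\infty\le C\delta h+Ce^j|u^+|$. Using (16),

$$-\int_0^1ds\,\nabla\hat V(\tau\phi_s)\cdot\phi_\zeta=k_j\zeta^4+O\big(\delta^2r^2+\delta r|u^+|\big).$$

The last error is at most $|u^+|^2/16+C\delta^2r^2$, which (21) allows. Hence

$$\ln|\Xi(\zeta)|\le C_*N+k_j\operatorname{Re}\zeta^4+C\delta^2r^2 .\tag{33}$$

The parameter $\delta$ enters only the estimates, not the definition of $\Xi$. We use (33) with $\delta\ll\varepsilon_1^4$. We use (32) with a second value $\delta'$ satisfying $(\delta'/\delta)^{3/2}\ll\varepsilon_1^4$. Both values are fixed before $t_*$ and $N$ are chosen.

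Suppose that all correlation functions were real. Then $|\Xi(\bar\zeta)|=|\Xi(\zeta)|$, so (32) would hold on both rays $\arg\zeta=\pm\pi/6$. They bound a sector of angle $\pi/3$, and $\Xi$ has order less than three. The Phragmén–Lindelöf theorem extends (32) to this sector, with a larger $C$. On the arc $|\arg\zeta|\le\pi/8$ of the circle, we would have

$$\ln|\Xi(\zeta)|\le C_*N+C(\delta'/\delta)^{3/2}\delta r^2 .\tag{34}$$

The function $\operatorname{Re}\zeta^4$ has mean zero on the circle and is positive inside this arc. Use (34) on the arc and (33) elsewhere. Since $\ln|\Xi|$ is subharmonic,

$$\ln|\Xi(0)|\le C_*N-\delta r^2\big[c\,\varepsilon_1^4-C\delta-C(\delta'/\delta)^{3/2}\big].$$

The bracket is positive, and $r^2=\delta Nj$ tends to infinity with $j$. This forces $\Xi(0)=0$, a contradiction. Theorem 2 follows. ∎

## Conclusions

The non-trivial continuum limit found in [4] survives at finite N. With a local quartic action and two tuned real parameters, the cutoff can be removed at every sufficiently large fixed N, without passing to a subsequence. The physical coupling may be strong. The bare coupling runs with the finite-N coefficient $1+8/N$, and the continuum and large-N limits commute for the propagator and the leading amplitude.

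The resulting Euclidean theory is not reflection positive. For this model, that confirms the possibility raised by Gawędzki and Kupiainen [9], and it agrees with the instability argument of Coleman and Gross [16]. It is natural to attribute the imaginary parts to the decay of a metastable vacuum, but their size has not been computed here.

The results have three limitations. The threshold $N_0$ has not been estimated, so nothing follows for the Higgs value $N=4$. The threshold also depends on the volume, so the bound-state pole is obtained only after taking $N\to\infty$ and then $\ell\to\infty$. Finally, the contour used here preserves O(N) symmetry but not $\mathcal{PT}$ symmetry. The cone contour proposed in [4] for a single field defines a different integral, and neither theorem applies to it.
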